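\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
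\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mob}{\mathsf{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Overorder zeta functions in arbitrary degree]{Yun's zeta function and the overorder zeta function for planar orders of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every planar order, and in particular for every monogenic order of any
degree, we write Yun's zeta function as a sum over overorders with a
correction factor that depends only on the overorder. Deng and Espinosa proved
this for Gorenstein cubic orders and asked which further invariants are needed
in higher degree. We give the factor in closed form for Cohen--Macaulay type at
most three, and by a finite recursion for higher type. The closed form covers
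all monogenic quartic orders, hence the orders arising in Beyond Endoscopy for
\(\GL_4\). There the new factor is a sum over cubic resolvents. The proof
combines interpolation in an auxiliary variable with M\"obius inversion over
overorders, and is uniform in the residue characteristic. We also show that
``planar'' cannot be weakened to ``Gorenstein'', already in degree four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let \(R\) be an order in an \'etale \(\Q\)-algebra \(E\), with trace dual
\(R^\vee\). Yun \cite{Yun} studied the series
\[
J_R(s)=\sum_{I\subseteq R^\vee}[R^\vee:I]^{-s},
\]
taken over the \(R\)-submodules of finite index. It has a functional equation,
and for \(R=\Z[\gamma]\) its local factors at \(s=1\) compute orbital
integrals of \(\gamma\) on \(\GL_n\). For this reason Arthur \cite{Arthur}
suggested it as the higher-rank substitute for the \(L\)-function of Zagier that
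underlies Altu\u{g}'s Poisson summation for \(\GL_2\) \cite{Altug}.

Zagier's function is a sum over the overorders of a quadratic order. Deng and
Espinosa introduced a cubic analogue in their work on \(\GL_3\) \cite{DE1}.
They proved in \cite{DE2} that every Gorenstein cubic order satisfies
\begin{equation}\label{eq:main}
J_R(s)=\sum_{R\subseteq S\subseteq\CO_E}h_S(s)\,\zeta_S(s)\,[S:R]^{1-2s}.
\end{equation}
Here
\[
\zeta_S(s)=\prod_\fm\bigl(1-|S/\fm|^{-s}\bigr)^{-1},
\qquad h_S(s)=\prod_\fm h_{S_\fm}(s),
\]
where \(\fm\) runs over the maximal ideals of \(S\) and \(S_\fm\) is the
completion. Their local factor is \(1\) if \(S_\fm\) is Gorenstein and
\(1+|S/\fm|^{1-s}\) otherwise. They remark that this factor is too coarse for
quartic orders, and they ask for the missing invariants and the recursion that
governs them \cite[\S1.5]{DE2}.

\subsection{Main results}
Call an order \emph{planar} if \(\dim_{R/\fm}\fm/\fm^2\le2\) for every maximal
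ideal \(\fm\). Monogenic orders are planar, over \(\Z\) or over any ring of
integers. So are Gorenstein cubic orders, because a Gorenstein Artin local ring
of length at most three has principal maximal ideal.

By a \emph{local order} we mean a \(\Z_p\)-order \(S\) that is a local ring.
Let \(\fm\) be its maximal ideal, \(k=\F_q\) its residue field, and
\(K=S^\vee\). Its Cohen--Macaulay type is \(r=\dim_kK/\fm K\). Put
\[
t=q^{-s},\qquad y=q^{1-s},\qquad u=q^{1-2s}.
\]
For \(r\le2\) we keep the factor of Deng--Espinosa:
\begin{equation}\label{eq:h12}
h_S(s)=1\quad(r=1),\qquad h_S(s)=1+y\quad(r=2).
\end{equation}
The two new invariants both come from the square of the trace dual:
\[
c(S)=\frac{\vol(K)^2}{\vol(S)\vol(K^2)},\qquad
W=\ker\bigl(\Sym^2_k(K/\fm K)\to K^2/\fm K^2\bigr).
\]
The number \(c(S)\) does not depend on the Haar measure. For \(r=3\) the
elements of \(W\) are ternary quadratic forms over \(k\). We weight such a form
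\(w\) according to the conic \(w=0\):
\[
\begin{array}{c|ccccc}
w&\text{smooth}&\text{two rational lines}&\text{two conjugate lines}
&\text{double line}&\text{zero form}\\ \hline
\alpha(w)&1&1+y&1-y&1-y^2&(1-y^2)(1+qy)
\end{array}
\]
and we define
\begin{equation}\label{eq:h3}
h_S(s)=\frac1{q-1}\left(\frac{q\,c(S)}{\#W}\sum_{w\in W}\alpha(w)
-(1+y)(1-qy^2)\right)\qquad(r=3).
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
The factor given by \eqref{eq:h12} and \eqref{eq:h3} extends to all local
orders \(S\), as a rational function of \(q^{-s}\) depending only on the ring
\(S\), so that \eqref{eq:main} holds for every planar order \(R\) of every
degree. An extension is given by the finite recursion \eqref{eq:recursion}.

If \(R\) has multiplicity at most four at each maximal ideal, then only the
factors \eqref{eq:h12} and \eqref{eq:h3} occur in \eqref{eq:main}.
\end{theorem}

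The proof is completed in Section~\ref{sec:proof}. For Gorenstein cubic orders
the statement is the main theorem of \cite{DE2}. The second assertion applies
to every monogenic quartic order, and in that case \eqref{eq:h3} can be read
off from Bhargava's parametrization \cite{Bhargava}.

\begin{theorem}\label{thm:quartic}
Let \(S\) be a quartic \(\Z_p\)-order with a local factor of type three. Then
\(S\) is local, \(q=p\), and
\[
h_S(s)=y+y^2+\sum_{\CR}\alpha(w_\CR).
\]
The sum is over the cubic resolvents \(\CR\) of \(S\), and \(w_\CR\) spans the
reduction modulo \(p\) of the pencil of ternary quadratic forms attached to
\((S,\CR)\).
\end{theorem}

In degree five the orders of type four are those of the form \(\Z_p+pT\), with
\(T\) an order. For them there is a recursion much simpler than
\eqref{eq:recursion}. It involves the quantity \(\CI_p\) of \eqref{eq:I}, an
explicit finite sum over subspaces and quadratic forms in at most four
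variables.

\begin{theorem}\label{thm:quintic}
Identity \eqref{eq:main} holds for every monogenic quintic order if the factor
of each quintic order \(S=\Z_p+pT\) is instead defined by
\begin{equation}\label{eq:quintic}
\sum_{\rad S_1=pT}[S_1:S]^{1-2s}\bigl(h_{S_1}\zeta_{S_1}-\CI_p(S_1)\bigr)
=p^{1+s}h_T\zeta_T,
\end{equation}
the sum being over the orders \(S_1\) with Jacobson radical \(pT\). When \(T\)
is local with residue field \(\F_p\), this reads
\(h_S=(1-p^{-s})\CI_p(S)+p^{1+s}h_T\).
\end{theorem}

The last result shows that the planarity hypothesis cannot simply be dropped,
and that positive powers of \(p^s\), as in \eqref{eq:quintic}, are unavoidable.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For each \(p\), no extension of \eqref{eq:h12} to orders of type three
makes \eqref{eq:main} true for all Gorenstein quartic \(\Z_p\)-orders.
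\item Let \(A\) be a local planar order of multiplicity at least five. If
\eqref{eq:h12} and \eqref{eq:h3} are extended to higher type by power series
in \(q^{-s}\), then \eqref{eq:main} fails for \(A\).
\end{enumerate}
\end{theorem}

\subsection{Previous work}
The closest result is \cite{DE2}. Its proof matches two recursions, obtained
from binary cubic forms and from Hermite normal forms. Before that, Lee
\cite{Lee} had evaluated the cubic overorder sums and proved their functional
equation, building on \cite{CHL}. The value \(h_S(1)=2\) in type two reflects
Marseglia's classification of the ideals whose multiplicator ring has type two
\cite{Marseglia}. We use none of these results, so we also obtain a new proof
in the cubic case.

Counting ideals by their number of generators is standard for plane curve
singularities. Our series \(\CH_A(z)\) is the arithmetic form of the series of
Oblomkov--Rasmussen--Shende \cite{ORS} and of Cherednik's flagged
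\(L\)-function \cite{Cherednik}. Its duality, and its values at \(z=t\) and
\(z=q^{-1}\), are familiar in that setting. We include proofs because we need
them in mixed characteristic. Lattice counts for planar rings of higher degree
are studied in \cite{KTsai,Oblomkov}, and their relation to ideal counts in
\cite{KTrinh,Kivinen}. Those results are not decompositions over overorders.

Section~\ref{sec:mobius} adapts to overorders the expansion of the Siegel
series over overlattices, due to Kitaoka \cite{Kitaoka} and developed by
Cho--Yamauchi \cite{CY}. The weights \(\alpha(w)\) are, up to a common factor,
the primitive densities that occur there.

\subsection{Sketch of the proof}
For a local order \(A\), weight each \(I\subseteq A^\vee\) with \(m\) generators
by \((1-z)(1-qz)\cdots(1-q^{m-1}z)\). The resulting polynomial \(\CH_A(z)\) has
constant term \(J_A(s)\), and its degree is at most the multiplicity of \(A\).
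Section~\ref{sec:values} shows that, for planar \(A\), its values at
\(z=1,\ t,\ q^{-1},\ t/q,\ y^{-1}\) are given by expressions that make sense for
every order. Section~\ref{sec:mobius} expands these five expressions over
overorders. Most terms cancel in the M\"obius inversion, and the surviving
integrals reduce to counts over the residue field.

In multiplicity at most four, five values determine \(\CH_A(0)\). This produces
\eqref{eq:h12} and \eqref{eq:h3} (Section~\ref{sec:three}). In higher
multiplicity the interpolation leaves a remainder. By
Section~\ref{sec:planar}, the remainder depends only on the overorder
\((A:\fm^3)\), which has type four. It can therefore be assigned to the factors
of type at least four (Section~\ref{sec:proof}).
Theorems~\ref{thm:quartic}--\ref{thm:sharp} are proved in
Section~\ref{sec:applications}.

\subsection{Further directions}
For type at least four we have no closed formula, and we do not claim that the
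extension is unique. The recursion \eqref{eq:recursion} still involves counting
the ideals of \(S\) that need five or more generators.
Theorem~\ref{thm:quintic} removes this count in degree five, and we do not know
how to remove it in higher degree. We also do not carry out the Poisson
summation for \(\GL_4\), for which Theorems~\ref{thm:main} and
\ref{thm:quartic} supply the overorder expansion.

\section{Local normalizations}\label{sec:local}

Both sides of \eqref{eq:main} are Euler products over the maximal ideals of
\(R\). From now on \(E\) is therefore an \'etale \(\Q_p\)-algebra, and orders
are \(\Z_p\)-orders. Every order is a product of local ones, and its overorders
decompose accordingly.

For full lattices \(M,N\subset E\), put \((M:N)=\{x\in E:xN\subseteq M\}\).
Trace duality gives \((M:N)^\vee=M^\vee N\). Let \(\psi\) be the composite of
\(\Tr_{E/\Q_p}\) with a character of \(\Q_p\) having kernel \(\Z_p\). We use the
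self-dual measure on \(E\), so that \(\vol(M)\vol(M^\vee)=1\), and we write
\(\vol(xM)=|x|\vol(M)\). Then \(c(S)=\vol(K)^3/\vol(K^2)\).

Let \(A\) be a local order with maximal ideal \(\fm\), residue field \(k=\F_q\)
and multiplicity \(e\). Write \(\ell\) for length over \(A\), and
\(\mu(M)=\mu_A(M)=\dim_kM/\fm M\). We recall the standard bounds
\(\mu(M)\le e\le\ell(A/pA)\), valid for every \(A\)-lattice \(M\subset E\).

For an order \(S\) with Jacobson radical \(\fr\), put \(S'=(\fr:\fr)\). If \(S\)
is a discrete valuation ring, then \(S'=S\). If \(S\) is any other local order,
then \(S'=(S:\fr)\) and \(S'^\vee=\fr S^\vee\), so the dimension of \(S'/S\)
over \(S/\fr\) is the type of \(S\).

Now let \(S=\prod_iS_i\) be an overorder of \(A\), where \(S_i\) is local of
type \(r_i\) with residue field \(\F_{q^{f_i}}\). Define
\begin{equation}\label{eq:d}
d(S):=\ell(S'/\fr)=\sum_if_id_i,\qquad
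d_i=\begin{cases}1,&S_i\text{ is a discrete valuation ring},\\
r_i+1,&\text{otherwise}.\end{cases}
\end{equation}
Since \(\fm S'\subseteq\fr\), we have
\begin{equation}\label{eq:dbound}
d(S)\le\mu_A(S')\le e.
\end{equation}

\section{Planar orders}\label{sec:planar}

In this section \(A\) is a local planar order of multiplicity \(e\). By Cohen's
structure theorem \(A=P/(f)\), where \((P,\fn)\) is regular local of dimension
two and \(f\in\fn^e\setminus\fn^{e+1}\). In particular \(A\) is Gorenstein, so
\(A^\vee\) is free of rank one. Put \(A_j=(A:\fm^j)\), so that
\(A_j^\vee=\fm^jA^\vee\).

\begin{lemma}\label{lem:planar}
Let \(M\subset E\) be an \(A\)-lattice with \(\mu(M)=m\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item One has \(\mu(M^\vee)=m\) and \(A_{m-1}\subseteq(M:M)\).
\item For \(j<e\), the lattice \(A_j\) is an order, \(\mu(\fm^j)=j+1\), and
\(\ell(A_j/A)=\binom{j+1}2\).
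\item If \(e\ge5\), then \(A_3=A+\fm A_4\). This is a local order of type four,
with maximal ideal \(\fm A_4\) and residue field \(k\).
\end{enumerate}
\end{lemma}

\begin{proof}
The \(P\)-module \(M\) is torsion of depth one. It is thus the cokernel of an
\(m\times m\) matrix \(\phi\) with entries in \(\fn\). As \(M\) has rank one on
each branch of \(A\), the determinant of \(\phi\) is \(f\) times a unit. The
module \((A:M)\simeq M^\vee\) is the kernel of \(\phi^{\mathsf t}\) on \(A^m\).
This kernel is the image of the adjugate of \(\phi^{\mathsf t}\), and it is
isomorphic to the cokernel of \(\phi^{\mathsf t}\). Hence \(\mu(M^\vee)=m\).
Moreover the ideal \(M\,(A:M)\) is generated by the \((m-1)\)-minors of
\(\phi\), so it lies in \(\fm^{m-1}\). Since \(A\) is Gorenstein,
\((M:M)=(A:M\,(A:M))\supseteq A_{m-1}\). This proves (i).

The isomorphism \(A/\fm^e\simeq P/\fn^e\) and duality give the two numbers in
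(ii). Part (i) then gives \(A_j\subseteq(\fm^j:\fm^j)\subseteq A_j\), so \(A_j\)
is a ring.

For (iii), the socle of \(P/\fn^4\) is \(\fn^3/\fn^4\). Therefore
\[
(A:A+\fm A_4)=A\cap(\fm^4:\fm)=\fm^3,
\]
and \(A+\fm A_4=A_3\). The ideal \(\fm A_4\) lies in the radical of \(A_4\),
hence in that of \(A_3\), and \(A_3/\fm A_4=k\). Finally
\(A_3^\vee\simeq\fm^3\) and \(\fm A_4\cdot\fm^3=\fm^4\), so the type of \(A_3\)
is \(\dim_k\fm^3/\fm^4=4\).
\end{proof}

\begin{corollary}\label{cor:contain}
Every overorder \(S\) of \(A\) with \(d(S)\ge5\) contains \(A_3\).
\end{corollary}

\begin{proof}
By \eqref{eq:dbound} we have \(e\ge\mu(S')\ge5\), so \(S'\supseteq A_4\). Hence
\(S\supseteq A+\fm S'\supseteq A_3\).
\end{proof}

\section{Five values of the refined zeta function}\label{sec:values}

Write \((z;q)_m=\prod_{i=0}^{m-1}(1-q^iz)\). For a local order \(A\) with
\(K=A^\vee\), define
\[
\CH_A(z)=\sum_{I\subseteq K}t^{\ell(K/I)}(z;q)_{\mu(I)},
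\]
where \(I\) runs over the submodules of finite index. This is a polynomial in
\(z\) of degree at most \(e\), and \(\CH_A(0)=J_A(s)\). Its coefficients are
rational in \(t\), by \eqref{eq:class} below. It therefore suffices to prove our
identities when \(s\) is an integer at least \(2\). We assume this from now on,
and put \(N=s+1\) and
\[
z_0=1,\qquad z_1=t,\qquad z_2=q^{-1},\qquad z_3=t/q=q^{-N},\qquad z_4=y^{-1}.
\]

Let \(Q(v)=\sum_{i=1}^Na_ib_i\) be the split quadratic form in the \(2N\)
variables \(v=(a_i,b_i)\). For an arbitrary order \(S\), with \(K=S^\vee\), set
\(F_0(S)=0\), \(F_1(S)=1\), and
\begin{align*}
F_2(S)&=\vol(K)^{-1}\int_K[K:xS]^{1-s}\,dx,\\
F_3(S)&=\vol(K)^{1-2s}\int_E\Bigl(\int_{K^{2N}}\psi(\xi Q(v))\,dv\Bigr)d\xi,\\
F_4(S)&=[\CO_E:S]^{1-2s}\,\zeta_E(s)/\zeta_E(1-s).
\end{align*}
Since \(\int_{K\times K}\psi(\xi ab)\,da\,db=\vol(K)^2[\xi K+S:S]^{-1}\), we
have
\begin{equation}\label{eq:F3}
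F_3(S)=\vol(K)^3\int_E[\xi K+S:S]^{-N}d\xi.
\end{equation}
The index is at least a constant times \(\prod_i\max(1,|\xi_i|)\), the product
being over the fields in \(E\). So the integral converges. Each \(F_i\) is
multiplicative under products of orders.

\begin{proposition}\label{prop:values}
Let \(A\) be a Gorenstein local order. Then \(\CH_A(z_i)=F_i(A)\) for
\(0\le i\le3\), and
\begin{equation}\label{eq:dualvalue}
\sum_{I\subseteq K}t^{\ell(K/I)}(z_4;q)_{\mu(I^\vee)}=F_4(A).
\end{equation}
If \(A\) is planar, then also \(\CH_A(z_4)=F_4(A)\).
\end{proposition}

\begin{proof}
The case \(i=0\) is clear. At \(z_2\) only the principal submodules contribute,
each with weight \(1-q^{-1}\). The generators of a principal submodule of
colength \(l\) have measure \((1-q^{-1})q^{-l}\vol(K)\). This gives the case
\(i=2\).

By the \(q\)-binomial theorem, \(\CH_A(z)\) is the sum of
\(t^{\ell(K/I)}(-z)^jq^{\binom j2}\) over all pairs \(I'\subseteq I\subseteq K\)
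with \(I/I'\simeq k^j\). For fixed \(I'\), the possible \(I\) correspond to the
subspaces of the socle of \(K/I'\). Put \(M=I'^\vee\), so that this socle has
dimension \(\mu(M/A)\). We get
\[
\CH_A(z)=\sum_{M\supseteq A}t^{\ell(M/A)}(z/t;q)_{\mu(M/A)}.
\]
At \(z_1\) only \(M=A\) contributes, so \(\CH_A(t)=1\). At \(z_3\) only cyclic
quotients \(M/A\) contribute. A cyclic module of length \(l\ge1\) has
\((1-q^{-1})q^l\) generators, so
\[
\CH_A(z_3)=\sum_{\xi\in E/A}[\xi A+A:A]^{-N}.
\]
Write \(K=\theta A\). Then \(|\theta|=\vol(K)^2\) and \(\vol(A)=\vol(K)^{-1}\).
The substitution \(\xi\mapsto\xi/\theta\) in \eqref{eq:F3} shows that the last
sum is \(F_3(A)\).

For \eqref{eq:dualvalue} we use the functional equation one ideal class at a
time, as in \cite[\S2]{Yun}. There are finitely many classes \([M]\) of
\(A\)-lattices modulo \(E^\times\). Let \(T=(M:M)=(M^\vee:M^\vee)\), and let
\(Z(\Phi,s)=\int_{E^\times}\Phi(x)|x|^sd^\times x\). One has \(xM\subseteq K\)
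exactly when \(x\in M^\vee\). So the class \([M]\) contributes to \(J_A(s)\) the
amount
\begin{equation}\label{eq:class}
J_{[M]}(s)=\frac{\vol(M)^s}{\vol(K)^s\vol^\times(T^\times)}\,
Z(\mathbf 1_{M^\vee},s).
\end{equation}
The Fourier transform of \(\mathbf 1_M\) is \(\vol(M)\mathbf 1_{M^\vee}\). By
Tate's local functional equation, the ratio
\(\gamma(s)=Z(\widehat\Phi,s)/Z(\Phi,1-s)\) does not depend on \(\Phi\). Hence
\[
J_{[M]}(s)=\vol(K)^{1-2s}\gamma(s)\,J_{[M^\vee]}(1-s).
\]
The same formula for the order \(\CO_E\) shows that
\(\vol(K)^{1-2s}\gamma(s)=F_4(A)\). Multiply by \((z_4;q)_{\mu(M^\vee)}\) and
sum over the classes. Since \(z_4=q^{-(1-s)}\), the sum on the right is the
rational function \(\CH_A(t)=1\) with \(s\) replaced by \(1-s\). This proves
\eqref{eq:dualvalue}. The last assertion follows from
Lemma~\ref{lem:planar}(i).
\end{proof}

\section{M\"obius inversion over overorders}\label{sec:mobius}

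The overorders of a given order form a finite lattice, in which the join of
\(T_1\) and \(T_2\) is \(T_1T_2\). Let \(\mob\) be its M\"obius function, and
put
\[
F_i^\flat(S)=\sum_{T\supseteq S}\mob(S,T)[T:S]^{1-2s}F_i(T).
\]
Then \(F_i^\flat\) is multiplicative under products, and
\begin{equation}\label{eq:inversion}
F_i(A)=\sum_{S\supseteq A}[S:A]^{1-2s}F_i^\flat(S).
\end{equation}
For a discrete valuation ring, Proposition~\ref{prop:values} gives
\begin{equation}\label{eq:dvr}
F_i^\flat(S)=F_i(S)=\frac{1-z_i}{1-t}.
\end{equation}

In the rest of this section \(S\) is a local order of type \(r\) that is not a
discrete valuation ring. The symbols \(\fm,k,q,K,W\) refer to \(S\). The space
\(V=S'/S\) is dual to \(K/\fm K\). For a subspace \(L\subseteq V\), let
\(\widetilde L\subseteq S'\) be its inverse image, and put
\[
l=\dim L,\qquad j=r-l,\qquad K_L=\widetilde L^\vee,\qquad
\chi(L)=\sum_{S\subseteq T\subseteq\widetilde L}\mob(S,T),
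\]
where \(T\) runs over orders. The \(K_L\) are exactly the \(S\)-modules between
\(\fm K\) and \(K\), and \(K_L/\fm K\) has dimension \(j\). Note that
\(\chi(0)=1\) and \(\chi(V)=0\).

If \(T\supsetneq S\), then \(T/S\) has nonzero socle, so \(T\cap S'\ne S\). Thus
all minimal strict overorders lie in \(S'\). Since \(\mob(S,T)\) vanishes unless
\(T\) is a join of these \cite[\S3.9]{Stanley}, it vanishes unless
\(T\subseteq S'\). Consequently, for any subset \(X\subseteq K\),
\begin{equation}\label{eq:weight}
\sum_{T\supseteq S,\ X\subseteq T^\vee}\mob(S,T)=\chi(L),
\qquad\text{where }K_L=SX+\fm K.
\end{equation}

The next lemma is the source of the cancellation.

\begin{lemma}\label{lem:key}
If \(\chi(L)\ne0\), then \((K_L:K_L)=S\) and \(\fm K_L=\fm K\). In particular,
\(SX+\fm K=K_L\) then implies \(SX=K_L\).
\end{lemma}

\begin{proof}
Let \(T_0=(\widetilde L:\widetilde L)=(K_L:K_L)\). An overorder \(T\) lies in
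\(\widetilde L\) if and only if \(TT_0\) does. Group the terms of \(\chi(L)\)
according to the join \(TT_0\). If \(T_0\ne S\), every group sums to zero by
Weisner's theorem \cite[\S3.9]{Stanley}. Hence \(T_0=S\).

The \(S'\)-module \((\widetilde L:S')\) contains \(\fm\) and lies in \(T_0=S\).
As \(S\) is not an \(S'\)-module, it equals \(\fm\). Dually,
\(S'K_L=\fm^\vee\). Therefore
\(\fm K_L=\fm\,\fm^\vee=S'^\vee=\fm K\). The last assertion is Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem:phase}
Let \(v_0\in K^{2N}\), and suppose that the \(S\)-module \(\Lambda\) generated
by its coordinates satisfies \(\fm\Lambda=\fm K\). Then
\[
\int_E\Bigl(\int_{v_0+(\fm K)^{2N}}\psi(\xi Q(v))\,dv\Bigr)d\xi=
\begin{cases}\vol(\fm K)^{2N}/\vol(\fm K^2),&Q(v_0)\in\fm K^2,\\
0,&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose that \(\xi\notin(\fm K^2)^\vee\), and take the largest \(i\ge1\) with
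\(\xi\notin(\fm^iK^2)^\vee\). Let \(\langle\ ,\ \rangle\) be the polar form of
\(Q\). For \(v\) in the coset and \(v'\in(\fm^iK)^{2N}\),
\[
Q(v+v')\equiv Q(v)+\langle v_0,v'\rangle\pmod{\fm^{i+1}K^2}.
\]
So the inner integral is unchanged when multiplied by
\(\psi(\xi\langle v_0,v'\rangle)\). As \(v'\) varies,
\(\langle v_0,v'\rangle\) runs through \(\fm^iK\Lambda=\fm^iK^2\). Hence the
inner integral vanishes.

If \(\xi\in(\fm K^2)^\vee\), the inner integral equals
\(\vol(\fm K)^{2N}\psi(\xi Q(v_0))\). Integrating over these \(\xi\) gives the
result.
\end{proof}

Let \(w\) be a quadratic form on a \(k\)-space of dimension \(j\). Write
\(q^{2Nj-j(j+1)/2}\beta(w)\) for the number of injective linear maps from that
space to \(k^{2N}\) under which \(Q\) pulls back to \(w\). The following count
is classical, and it holds in every characteristic.

\begin{lemma}\label{lem:beta}
The number \(\beta(w)\) is a polynomial \(\beta(w;\tau)\) in
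\(\tau=q^{-N}=t/q\). If \(w\) is anisotropic of dimension \(0\), \(1\) or
\(2\), it equals \(1\), \(1-\tau\) or \((1-\tau)(1-q\tau)\), respectively. If
\(w\) is the orthogonal sum of \(w'\) and either a hyperbolic plane or the zero
form on a line, then
\[
\beta(w;\tau)=(1-\tau)(1+q\tau)\,\beta(w';q\tau).
\]
In particular,
\begin{equation}\label{eq:betavalues}
\frac{\beta(w)}{(1-t/q)(1+t)}=
\begin{cases}1,&j=1,\ w=0,\\(1-t)(1+y),&j=2,\ w=0,\\
(1-t)\alpha(w),&j=3.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The form \(Q\) takes each nonzero value \(q^{2N-1}(1-\tau)\) times. By Witt's
theorem, the anisotropic plane has
\(|O^+_{2N}(k)|/|O^-_{2N-2}(k)|=q^{4N-3}(1-\tau)(1-q\tau)\) embeddings.

There are \(q^{2N-1}(1-\tau)(1+q\tau)\) vectors \(v\ne0\) with \(Q(v)=0\). Each
has \(q^{2N-2}\) hyperbolic partners, and the complement of the resulting plane
is split of dimension \(2N-2\). The space \(v^\perp/kv\) is also split of that
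dimension, and a linear map into it from a space of dimension \(j-1\) has
\(q^{j-1}\) lifts to \(v^\perp\). This gives the recursion in both cases.

Every isotropic form has one of the two decompositions, and an anisotropic form
over \(k\) has dimension at most two. So these rules determine \(\beta\).
Formula \eqref{eq:betavalues} follows from them, since \(q\tau=t\) and
\(q^2\tau=y\).
\end{proof}

Put
\[
W_L=W\cap\Sym^2(K_L/\fm K),\qquad
\gamma_L=q^{-2l-j(j+1)/2}\,\frac{\vol(K)^3}{\vol(\fm K^2)}.
\]
Since \(\dim K^2/\fm K^2=r(r+1)/2-\dim W\), we have \(\gamma_0=c(S)/\#W\).

\begin{proposition}\label{prop:flat}
One has \(F_0^\flat(S)=F_4^\flat(S)=0\), and
\begin{align*}
F_1^\flat(S)&=\sum_L\chi(L)\,u^l\,(u;q)_j,\\
F_2^\flat(S)&=\sum_{L:\,j=1}\chi(L)\,t^l\,(1-q^{-1}),\\
F_3^\flat(S)&=\sum_L\chi(L)\,t^{2l}\,\gamma_L\sum_{w\in W_L}\beta(w).
\end{align*}
In particular, all five are polynomials in \(t\).
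\end{proposition}

\begin{proof}
The quantity \([T:S]^{1-2s}F_4(T)\) does not depend on \(T\), and \(S\) is not
maximal. Hence \(F_4^\flat(S)=0\). In each remaining case we write
\([T:S]^{1-2s}F_i(T)\) as an integral over tuples in \(T^\vee\) with an
integrand independent of \(T\), and then apply \eqref{eq:weight}.

The number \([T:S]^{1-2s}\) is the probability that \(2s-1\) random elements of
\(K\) lie in \(T^\vee\). The probability that their images span \(K_L/\fm K\) is
\(u^l(u;q)_j\). This gives \(F_1^\flat\).

Since \([K:xS]=[T:S]^2[T^\vee:xT]\) for \(x\in T^\vee\cap E^\times\),
\[
[T:S]^{1-2s}F_2(T)=\vol(K)^{-1}\int_{T^\vee}[K:xS]^{1-s}dx.
\]
For \(j=1\), the elements \(x\) with \(xS+\fm K=K_L\) have measure
\((q-1)q^{-r}\vol(K)\). If \(\chi(L)\ne0\), then \(xS=K_L\) by
Lemma~\ref{lem:key}, so the integrand is \(y^l\). This gives \(F_2^\flat\).

Finally,
\[
[T:S]^{1-2s}F_3(T)=\vol(K)^{3-2N}
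\int_E\Bigl(\int_{(T^\vee)^{2N}}\psi(\xi Q(v))\,dv\Bigr)d\xi.
\]
Divide \(K^{2N}\) into cosets \(v_0+(\fm K)^{2N}\). A coset is the same thing as
a linear map \(V\to k^{2N}\). By \eqref{eq:weight} it receives the weight
\(\chi(L)\), where \(L\) is the kernel of this map. If the weight is nonzero,
Lemma~\ref{lem:key} allows us to apply Lemma~\ref{lem:phase}. The condition
\(Q(v_0)\in\fm K^2\) says that the pullback of \(Q\) to \(V/L\) lies in
\(W_L\). So the cosets with kernel \(L\) contribute
\[
\chi(L)\,\frac{\vol(K)^3\,q^{-2Nr}}{\vol(\fm K^2)}
\sum_{w\in W_L}q^{2Nj-j(j+1)/2}\beta(w).
\]
Since \(q^{-2Nl}=t^{2l}q^{-2l}\), this is the stated term.
\end{proof}

\section{The factors of type at most three}\label{sec:three}

We keep the notation of Section~\ref{sec:mobius}.

\begin{lemma}\label{lem:two}
If \(\chi(L)\ne0\) and \(j\le2\), then \(W_L=0\) and \(\gamma_L=1\). In
particular, \(c(S)=1\) when \(r\le2\).
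\end{lemma}

\begin{proof}
Let \(\Lambda=K_L\). By Lemma~\ref{lem:key} we have \((\Lambda:\Lambda)=S\),
\(\mu_S(\Lambda)=j\) and \(\fm\Lambda^2=\fm K^2\). We claim that
\begin{equation}\label{eq:two}
\vol(\Lambda^2)=\vol(\Lambda)^2/\vol(S),\qquad \mu_S(\Lambda^2)=j(j+1)/2.
\end{equation}
The second equality says that \(\Sym^2(\Lambda/\fm\Lambda)\) injects into
\(K^2/\fm K^2\), so \(W_L=0\). Together the two equalities give
\(\vol(\fm K^2)=q^{-2l-j(j+1)/2}\vol(K)^3\), that is, \(\gamma_L=1\).

The claim is clear for \(j=1\). Let \(j=2\). Since \(E^\times\) is dense in
\(E\), the generators of \(\Lambda\) can be taken in \(E^\times\). After
scaling, we may assume in \eqref{eq:two} that \(\Lambda=S+Sx\). For \(a\in S\),
\[
ax^2\in\Lambda\iff ax\Lambda\subseteq\Lambda\iff ax\in S.
\]
So the cyclic modules \(\Lambda^2/\Lambda\) and \(\Lambda/S\) are isomorphic,
which gives the first equality. Next, suppose that \(ax^2+bx+c=0\) with
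\(a,b,c\in S\). Then \(a'=ax\) lies in \(S\), and we have two relations
\(ax-a'=0\) and \((a'+b)x+c=0\) between the minimal generators \(1,x\). Their
coefficients lie in \(\fm\), hence so do \(a,b,c\). Thus \(1,x,x^2\) generate
\(\Lambda^2\) minimally.
\end{proof}

\begin{proposition}\label{prop:three}
Let \(S\) be a local order of type \(r\le3\). There is a polynomial \(C_S(z)\)
such that
\[
C_S(z_i)=F_i^\flat(S)\quad(0\le i\le4),\qquad C_S(0)=h_S(s)\zeta_S(s).
\]
Its degree is one if \(S\) is a discrete valuation ring, and at most \(r+1\)
otherwise.
\end{proposition}

\begin{proof}
For a discrete valuation ring, \eqref{eq:dvr} shows that
\(C_S(z)=(1-z)/(1-t)\) works. Otherwise put
\[
g_1=1,\qquad g_2=(1-qz)(1+y),\qquad g_3=(1-qz)(h_S+bz).
\]
Here \(g_3\) is needed only when \(r=3\), and \(b\) is defined by
\(h_S+bt=(1+y)(1-qy^2)\). Formula \eqref{eq:h3} then says exactly that
\(h_S+bt/q=\gamma_0\sum_{w\in W}\alpha(w)\). Define
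\[
C_S(z)=\frac{(1-z)(1-yz)}{1-t}\sum_{L\ne V}\chi(L)\,(yz)^l\,g_j(z).
\]
This polynomial has degree at most \(r+1\) and vanishes at \(z_0\) and \(z_4\).
At the other three points its ingredients take the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&z_1=t&z_2=q^{-1}&z_3=t/q\\ \hline
(1-z)(1-yz)/(1-t)&1-u&1-q^{-1}&(1-t/q)(1+t)\\
yz&u&t&t^2\\
g_2&1-qu&0&(1-t)(1+y)\\
g_3&(1-qu)(1-q^2u)&0&(1-t)\gamma_0\sum_{w\in W}\alpha(w)
\end{array}
\]
By Lemma~\ref{lem:two} and \eqref{eq:betavalues}, the result agrees with
Proposition~\ref{prop:flat} term by term. At \(z=0\) only \(L=0\) contributes,
and \(C_S(0)=g_r(0)/(1-t)=h_S\zeta_S\).
\end{proof}

\section{Proof for planar orders}\label{sec:proof}

Let \(A\) be a local order with residue field \(\F_q\). The Lagrange weights
\(\lambda_i=\prod_{j\ne i}z_j/(z_j-z_i)\) satisfy
\(G(0)=\sum_{i=0}^4\lambda_iG(z_i)\) whenever \(\deg G\le4\). Explicitly,
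\begin{equation}\label{eq:lagrange}
\begin{aligned}
\lambda_1&=\frac{-1}{(q-1)(1-t)(1-y)(1-u)},&
\lambda_2&=\frac{y^2}{(q-1)(1-t)^2(1-y)},\\
\lambda_3&=\frac{q}{(q-1)(1-t/q)(1-t)(1-t^2)},&
\lambda_4&=\frac{q^2t^6}{(1-t)(1-t^2)(1-y)(1-u)}.
\end{aligned}
\end{equation}
For an overorder \(S\) of \(A\), define
\begin{equation}\label{eq:I}
\CI_q(S)=\sum_{i=1}^4\lambda_iF_i^\flat(S).
\end{equation}
It depends only on \(S\) and \(q\). By \eqref{eq:dvr} and
Proposition~\ref{prop:flat}, it is an explicit rational function of \(t\).
Define also the remainder
\[
\CE(A)=J_A(s)-\sum_{i=0}^4\lambda_i\CH_A(z_i)
=\sum_{I\subseteq A^\vee}t^{\ell(A^\vee/I)}\varepsilon_{\mu(I)},
\qquad
\varepsilon_m=1-\sum_{i=0}^4\lambda_i(z_i;q)_m.
\]
By the remainder formula for interpolation, \(\varepsilon_m\) is
\(-z_0\cdots z_4=-t/q^3\) times the divided difference of \((z;q)_m\) at the six
points \(z_0,\dots,z_4,0\). For \(m\ge5\) this divided difference is a
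polynomial of degree at most \(m-5\) in the \(z_i\), and for \(m=5\) it is
\(-q^{10}\). Therefore, as Laurent polynomials in \(t\),
\begin{equation}\label{eq:eps}
\varepsilon_m=0\quad(m\le4),\qquad \varepsilon_5=q^7t,\qquad
\varepsilon_m=O(t^{6-m})\quad(m\ge5).
\end{equation}

\begin{proposition}\label{prop:interp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If \(d(S)\le4\), then all local factors of \(S\) have type at most three,
and \(\CI_q(S)=h_S\zeta_S\).
\item If \(A\) is planar, then
\(J_A(s)=\sum_{S\supseteq A}[S:A]^{1-2s}\CI_q(S)+\CE(A)\).
\item If \(A\) is planar and \(e\ge5\), then \(\CE(A)=t^6\,\CE(A_3)\).
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion of (i) follows from \eqref{eq:d}. The five points attached
to the local factor \(S_i\) are \(z_0^{f_i},\dots,z_4^{f_i}\). So by
Proposition~\ref{prop:three}, the polynomial \(G(z)=\prod_iC_{S_i}(z^{f_i})\)
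satisfies \(G(z_j)=F_j^\flat(S)\) and \(G(0)=h_S\zeta_S\). Its degree is at most
\(d(S)\le4\), which proves (i).

Part (ii) follows from Proposition~\ref{prop:values} and \eqref{eq:inversion}.

For (iii), let \(I\subseteq A^\vee\) with \(\mu_A(I)\ge5\). By
Lemma~\ref{lem:planar}, \(I\) is an \(A_4\)-module. Hence
\(I\subseteq A_3^\vee\) and \(\fm A_4I=\fm I\), so \(\mu_{A_3}(I)=\mu_A(I)\).
Conversely, \(\mu_{A_3}(I)\ge5\) implies \(\mu_A(I)\ge5\). Thus \(\CE(A)\) and
\(\CE(A_3)\) are sums over the same lattices with the same weights
\(\varepsilon_m\). The colengths differ by \(\ell(A^\vee/A_3^\vee)=6\).
\end{proof}

By (i) and (ii), for any extension of \eqref{eq:h12} and \eqref{eq:h3} and any
local planar order \(A\), identity \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:criterion}
\sum_{S\supseteq A,\ d(S)\ge5}[S:A]^{1-2s}\bigl(h_S\zeta_S-\CI_q(S)\bigr)=\CE(A).
\end{equation}

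\begin{definition}
For a local order \(S\) of type at least four with residue field \(\F_q\),
define \(h_S\) by
\begin{equation}\label{eq:recursion}
\sum_{T\supseteq S}[T:S]^{1-2s}\bigl(h_T\zeta_T-\CI_q(T)\bigr)=y^{-6}\,\CE(S).
\end{equation}
\end{definition}

Each local factor of a strict overorder of \(S\) has index less than
\([\CO_E:S]\) in its own maximal order. So \eqref{eq:recursion} determines
\(h_S\) by induction on that index. The result is a rational function of \(t\)
that depends only on the ring \(S\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to check \eqref{eq:criterion} for a local planar order \(A\).

Suppose that \(e\le4\). Then \(\CE(A)=0\) by \eqref{eq:eps}, and every overorder
has \(d(S)\le4\) by \eqref{eq:dbound}. So \eqref{eq:criterion} holds, and only
types at most three occur.

Suppose that \(e\ge5\). By Corollary~\ref{cor:contain} and
Proposition~\ref{prop:interp}(i), the sum in \eqref{eq:criterion} may be taken
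over all overorders of \(A_3\). By Lemma~\ref{lem:planar}, \(A_3\) is local of
type four with residue field \(\F_q\), and \([A_3:A]=q^6\). By
\eqref{eq:recursion} the sum is therefore
\[
u^6y^{-6}\,\CE(A_3)=t^6\,\CE(A_3).
\]
This equals \(\CE(A)\) by Proposition~\ref{prop:interp}(iii).
\end{proof}

\section{Application to quartic and quintic orders}\label{sec:applications}

\begin{lemma}\label{lem:toptype}
Let \(S\) be an order of degree \(n\ge3\). Its local factors have type at most
\(n-1\). Type \(n-1\) occurs if and only if \(S=\Z_p+pT\) for an order \(T\). In
that case \(S\) is local with residue field \(\F_p\), and \(S'=T\).
\end{lemma}

\begin{proof}
Since \(pS'\subseteq\fr\), the \(\Z_p\)-length of \(S'/\fr\) is at most \(n\),
with equality exactly when \(\fr=pS'\). A local factor of type \(r\ge2\) and
residue degree \(f\) contributes \(f(r+1)\) to this length. So \(r\le n-1\), and
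equality forces \(S\) to be local with \(f=1\) and \(\fr=pS'\). Conversely, for
\(S=\Z_p+pT\) we have \(\fr=pT\) and \(S'=T\), and \(T/S\) has dimension
\(n-1\).
\end{proof}

\subsection{Cubic resolvents}
Let \(S\) be a quartic order, and write \(S=\Z_p+p^\kappa U\) with \(U\) an
order and \(\kappa\ge0\) maximal. We use the following part of Bhargava's theory
\cite[\S3]{Bhargava}; see \cite{ODorney} for general Dedekind bases. A cubic
resolvent of \(S\) amounts to a lattice \(\CR\) of integral quadratic forms on
\(S/\Z_p\) having a basis \(Q_1,Q_2\) with
\begin{equation}\label{eq:resolvent}
Q_1(x)Q_2(x')-Q_2(x)Q_1(x')=\det(1,x,x',xx'),
\end{equation}
where the determinant is taken in a basis of \(S\). These lattices are exactly
the sublattices of index \(p^\kappa\) in one saturated lattice \(\CW\) of rank
two.

\begin{lemma}\label{lem:pencil}
If \(\kappa\ge1\), then \(c(S)=p^\kappa\) and \(W=\CW/p\CW\).
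\end{lemma}

\begin{proof}
At first allow \(\kappa\ge0\). The trace-zero part \(K_0\) of \(K\) is dual to
\(S/\Z_p\), so \(\Sym^2K_0\) is the lattice of integral quadratic forms on
\(S/\Z_p\). Write \(K_0^2\) for the \(\Z_p\)-span of the products of two
elements of \(K_0\). For the split order \(\Z_p^4\), equation
\eqref{eq:resolvent} holds up to sign with
\[
Q_1=(x_1-x_2)(x_3-x_4),\qquad Q_2=(x_1-x_3)(x_2-x_4).
\]
In that case \(K_0^2=\Z_p^4\), and these forms are a basis of the kernel of
\(\Sym^2K_0\to K_0^2\). By extending scalars to a splitting field, we see that
for every \(S\) the sequence
\[
0\longrightarrow\CW\longrightarrow\Sym^2K_0\longrightarrow K_0^2
\longrightarrow0
\]
is exact.

Consider the number \([\CW:\CR]\vol(K_0^2)/\vol(K)^3\). Passing to another order
in \(E\) replaces \(K_0\) by \(gK_0\) for some linear automorphism \(g\) of the
trace-zero space. This multiplies \(\vol(K)\) by \(|\det g|\), and it multiplies
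\(\vol(\CR)\) by \(|\det g|\) because of \eqref{eq:resolvent}. It multiplies
\(\vol(\CW)\vol(K_0^2)\) by \(|\det g|^4\). So the number does not depend on the
order. Extension of scalars to the ring of integers of a splitting field raises
it to a positive power, and for the split order it equals \(1\). Hence
\begin{equation}\label{eq:K0}
p^\kappa\vol(K_0^2)=\vol(K)^3.
\end{equation}

The local factors of \(U\) have type at most two, by Lemma~\ref{lem:toptype}. So
\(\vol((U^\vee)^2)=\vol(U^\vee)^3\) by Lemma~\ref{lem:two}, and \eqref{eq:K0}
for \(U\) gives \((U^\vee_0)^2=(U^\vee)^2\). Since \(K_0=p^{-\kappa}U_0^\vee\)
and \(K\subseteq p^{-\kappa}U^\vee\), it follows that
\[
K^2=K_0^2=p^{-2\kappa}(U^\vee)^2.
\]
Now \eqref{eq:K0} gives \(c(S)=p^\kappa\).

Let \(\kappa\ge1\). Then \(\fm=pS'\) and \(S'\subseteq U\), so
\(\fm K^2=pK_0^2\). The lattice \(\fm K=S'^\vee\) has trace \(\Z_p\) and
trace-zero part \(pK_0\), so \(K/\fm K=K_0/pK_0\). Reducing the exact sequence
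modulo \(p\) gives \(W=\CW/p\CW\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
By Lemma~\ref{lem:toptype}, \(S\) is local, \(q=p\) and \(\kappa\ge1\). Let
\(\Sigma\) be the sum of \(\alpha(w)\) over the \(p+1\) conics of the pencil
\(W\). We have \(\alpha(0)-(1+y)(1-py^2)=(p-1)(y+y^2)\). So by
Lemma~\ref{lem:pencil}, formula \eqref{eq:h3} becomes
\[
h_S=y+y^2+p^{\kappa-1}\Sigma+\frac{p^{\kappa-1}-1}{p-1}\,\alpha(0).
\]
Among the sublattices of index \(p^\kappa\) in \(\CW\), exactly
\(p^{\kappa-1}\) map onto a given line of \(W\), and
\((p^{\kappa-1}-1)/(p-1)\) map to zero. This proves the formula.
\end{proof}

\begin{remark}
Let \(\varpi^4=p\) and \(S=\Z_p+p\Z_p[\varpi]\). The pencil \(W\) is spanned by
\(X_0X_2-X_1^2\) and \(X_2^2\). It consists of \(p\) smooth conics and one
double line, so \(h_S=1+p+y\). The cubic factor \(1+y\) misses the term \(p\).
\end{remark}

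\subsection{Quintic orders}

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
By Lemma~\ref{lem:toptype}, the orders \(S_1\ne S\) in \eqref{eq:quintic} have
only local factors of type at most three. So \eqref{eq:quintic} defines \(h_S\)
by induction on \([\CO_E:S]\).

Let \(A=\Z_p[\theta]\) be quintic. We prove \eqref{eq:main} by induction on
\([\CO_E:A]\). If all local factors of \(A\) have multiplicity at most four,
Theorem~\ref{thm:main} applies. Otherwise \(A\) is local with \(q=p\) and
\(e=5\). After translating \(\theta\), its characteristic polynomial lies in
\((p,X)^5\). Hence \(U=\Z_p[\theta/p]\) is an order, and \([U:A]=p^{10}\).

An \(A\)-lattice \(I\) has \(\mu(I)=5\) exactly when \(\fm I=pI\), that is, when
it is a \(U\)-module. By \eqref{eq:eps},
\[
\CE(A)=p^7t^{11}J_U(s).
\]
An overorder \(S_1\) has \(d(S_1)=5\) exactly when \(\rad S_1=pT\) for an order
\(T\), necessarily \(T=S_1'\). An order with radical \(pT\) contains \(A\) if
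and only if \(T\supseteq U\), and then \([\Z_p+pT:A]=p^6[T:U]\). By
\eqref{eq:quintic} and the induction hypothesis for \(U\), the left side of
\eqref{eq:criterion} is
\[
u^6p^{1+s}\sum_{T\supseteq U}[T:U]^{1-2s}h_T\zeta_T=p^7t^{11}J_U(s).
\qedhere
\]
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let \(\varpi^4=p\), and consider
\(B=\Z_p[\varpi^5]\subset A=\Z_p[\varpi^5,\varpi^6]\). By
Lemma~\ref{lem:toptype}, each of them has exactly one overorder of type three,
namely \(\Z_p+p\Z_p[\varpi]\). Since \(B\) is monogenic,
Theorem~\ref{thm:main} shows that \eqref{eq:main} for \(B\) forces the factor of
this overorder to be \eqref{eq:h3}. It remains to see that \eqref{eq:main} then
fails for \(A\).

The order \(A\) is Gorenstein, because \(A/pA\simeq\F_p[X,Y]/(X^2,Y^2)\). Its
maximal ideal \(\fm=(\varpi^4,\varpi^5,\varpi^6)\) needs three generators, and
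\(e\le4\). By Propositions~\ref{prop:values} and \ref{prop:interp}(i) and by
\eqref{eq:inversion}, the difference of the two sides of \eqref{eq:main} is
\[
\lambda_4\bigl(\CH_A(z_4)-F_4(A)\bigr)
=\lambda_4\sum_{I\subseteq A}t^{\ell(A/I)}
\bigl((z_4;p)_{\mu(I)}-(z_4;p)_{\mu(I^\vee)}\bigr).
\]
The function \((z_4;p)_m\) has a pole of order exactly \(m\) at \(t=0\), and
\(\mu(I^\vee)\le1+\ell(A/I)\). The term \(I=A\) vanishes, and the term \(I=\fm\)
has a double pole. An ideal of colength two has the form \((x_1^2,x_2,x_3)\),
where \(x_1,x_2,x_3\) generate \(\fm\). Every lattice has at most four
generators. So all other terms have at most a simple pole, and the difference
is nonzero.

(ii) If \(I\subseteq A^\vee\) has \(\mu(I)=m\), then
\(I\subseteq\fm^{m-1}A^\vee\) by Lemma~\ref{lem:planar}, so its colength is at
least \(\binom m2\). For \(m=5\) equality holds exactly for \(I=\fm^4A^\vee\).
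Hence \eqref{eq:eps} gives
\[
\CE(A)=q^7t^{11}+O(t^{12}).
\]
On the other hand, every order \(S\) in \eqref{eq:criterion} contains \(A_3\),
so \([S:A]^{1-2s}=O(t^{12})\). The weights \eqref{eq:lagrange} are power series
in \(t\). So are all the \(F_i^\flat(S)\), except for \(F_4^\flat(\CO_E)\),
which has a pole of order \(d(\CO_E)\le e\). That term is multiplied by
\([\CO_E:A]^{1-2s}=O(t^{e(e-1)})\), and \(e(e-1)-e\ge15\). If all \(h_S\) are
power series in \(t\), the left side of \eqref{eq:criterion} is therefore
\(O(t^{12})\), and \eqref{eq:criterion} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Altug} S.~A. Altu\u{g}, \emph{Beyond endoscopy via the trace formula: 1.
Poisson summation and isolation of special representations}, Compos. Math.
\textbf{151} (2015), 1791--1820.

\bibitem{Arthur} J.~Arthur, \emph{A stratification related to characteristic
polynomials}, Adv. Math. \textbf{327} (2018), 425--469.

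\bibitem{Bhargava} M.~Bhargava, \emph{Higher composition laws III: The
parametrization of quartic rings}, Ann. of Math. \textbf{159} (2004),
1329--1360.

\bibitem{Cherednik} I.~Cherednik, \emph{Riemann hypothesis for DAHA
superpolynomials and plane curve singularities}, Commun. Number Theory Phys.
\textbf{12} (2018), 409--490.

\bibitem{CHL} S.~Cho, J.~Hong, and Y.~Lee, \emph{Ideal class monoids of cubic
orders}, arXiv:2607.07063.

\bibitem{CY} S.~Cho and T.~Yamauchi, \emph{A reformulation of the Siegel series
and intersection numbers}, Math. Ann. \textbf{377} (2020), 1757--1826.

\bibitem{DE1} T.~Deng and M.~Espinosa, \emph{Beyond Endoscopy for
\(\GL(3,\Q)\): Isolation of the residual spectrum via Poisson summation},
arXiv:2603.21506.

\bibitem{DE2} T.~Deng and M.~Espinosa, \emph{Yun's zeta function and the
overorder zeta function for Gorenstein cubic orders}, arXiv:2608.22431.

\bibitem{Kitaoka} Y.~Kitaoka, \emph{Dirichlet series in the theory of Siegel
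modular forms}, Nagoya Math. J. \textbf{95} (1984), 73--84.

\bibitem{Kivinen} O.~Kivinen, \emph{Opposite filtrations on the parabolic
compactified Jacobian}, arXiv:2611.26789.

\bibitem{KTrinh} O.~Kivinen and M.-T.~Q. Trinh, \emph{The Hilb-vs-Quot
conjecture}, J. Reine Angew. Math. \textbf{828} (2025), 83--126.

\bibitem{KTsai} O.~Kivinen and C.-C. Tsai, \emph{Shalika germs for tamely
ramified elements in \(\GL_n\)}, arXiv:2209.02509.

\bibitem{Lee} Y.~Lee, \emph{Beyond Endoscopy for \(\GL_3(\Q)\): Functional
equation for the \(L\)-function of a cubic order}, arXiv:2607.03083.

\bibitem{Marseglia} S.~Marseglia, \emph{Cohen--Macaulay type of orders,
generators and ideal classes}, arXiv:2206.03758.

\bibitem{Oblomkov} A.~Oblomkov, \emph{Cabling and equisingularity for lattice
counts on plane curve singularities}, arXiv:2611.39280.

\bibitem{ORS} A.~Oblomkov, J.~Rasmussen, and V.~Shende, \emph{The Hilbert scheme
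of a plane curve singularity and the HOMFLY homology of its link}, Geom. Topol.
\textbf{22} (2018), 645--691.

\bibitem{ODorney} E.~M. O'Dorney, \emph{Rings of small rank over a Dedekind
domain and their ideals}, Res. Math. Sci. \textbf{3} (2016), article 8.

\bibitem{Stanley} R.~P. Stanley, \emph{Enumerative combinatorics, Vol.~1},
2nd ed., Cambridge University Press, 2012.

\bibitem{Yun} Z.~Yun, \emph{Orbital integrals and Dedekind zeta functions}, in
The legacy of Srinivasa Ramanujan, Ramanujan Math. Soc. Lect. Notes Ser.
\textbf{20} (2013), 399--420.

\end{thebibliography}

\end{document}
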